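\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[round]{natbib}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Cons}{\textsc{Cons}}
\newcommand{\Pairs}{\textsc{Pairs}}
\newcommand{\AV}{\textsc{AV}}
\newcommand{\CC}{\textsc{CC}}
\newcommand{\EJR}{\textsc{EJR}}
\newcommand{\Obj}{\Phi}
\newcommand{\gp}{g_{\mathrm P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\len}[1]{\lVert #1\rVert}

\title{Optimal Trade-Offs for Interlacing Committees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A committee interlaces an electorate if many pairs of voters are linked by chains of commonly approved members. Dong et al.\ (2025) measure this by the \Cons{} objective and ask for its exact trade-off with approval score, coverage, coverage of pairs, and proportionality. We show that all four trade-offs coincide. Up to errors that vanish as the committee grows, a $\beta$-approximation of any of these goals can be guaranteed together with a $c$-approximation of \Cons{} if and only if $c\le g(1-\beta)$. The function $g$ is given by an extremal problem on weighted trees and can be computed to any precision. We prove that $\frac12(1-\beta)^2\le g(1-\beta)\le\frac45(1-\beta)^2$, where the constant $\frac12$ is best possible, and that $g(1-\beta)=\frac12-\frac{\pi^2}{2}\beta^2+O(\beta^3)$. For one-dimensional preferences, the optimal guarantee is the value of an explicit convex program, and it has infinitely many jumps.
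\end{abstract}

\section{Introduction}

An elected body can be more divided than the people who chose it. Two committees may give every voter the same number of approved representatives, although one splits the electorate into camps with no representative in common and the other ties the camps together. To tell such committees apart, \citet{DBWBE} introduced two scores. \Pairs{} counts the pairs of voters who approve a common committee member, and \Cons{} counts the pairs who are linked by a chain of such common approvals.

A committee must usually serve other purposes too: excellence, measured by the approval score (\AV); diversity, measured by the Chamberlin--Courant score (\CC); or proportionality, expressed by extended justified representation (\EJR). For \Pairs{}, Dong et al.\ showed that a $\beta$-approximation of such a goal leaves room for a $(1-\beta)$-approximation, up to rounding, and for no more. For \Cons{}, they proved that a $\beta$-approximation of \AV, \CC, \Pairs, or \EJR{} leaves room for at most $(1-\beta)^2$. For \AV{} they added a second upper bound, $1/(\lceil 2/(1-\beta)\rceil-1)$. Their only positive result for \Cons{} is a guarantee of $\frac14$ at $\beta=\frac12$ on the voter interval domain. They left the exact trade-off open. The difficulty is that a chain of candidates may be nearly worthless until it is complete.

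\begin{example}\label{ex:H}
Four large camps of equal size sit at the leaves of an H-shaped tree. Each of its five edges is a chain of about $k/5$ candidates, whose supporters are negligible in number. With $k$ seats, all camps can be connected. If slightly more than a fifth of the seats are needed for another purpose, only three chains can be completed. At best, two camps are then joined, which retains a fraction $(\frac12)^2+2(\frac14)^2=\frac38$ of the connected pairs. The two known upper bounds are about $\frac{16}{25}$ and $\frac12$ here. \hfill$\lhd$
\end{example}

In Section~\ref{sec:exact}, we show that weighted trees like this one are the only obstruction. Let $g(\alpha)$ be the fraction of connected pairs that can always be retained with an $\alpha$-fraction of the edges of a vertex-weighted tree. For each of the four goals, the optimal guarantee for \Cons{} in large committees is exactly $g(1-\beta)$ (Theorem~\ref{thm:exact}). On the voter-candidate interval domain, trees are replaced by paths. There we obtain the optimal guarantee for every division of the seats, without any error term (Theorem~\ref{thm:vci}). The known guarantee of $\frac14$ at $\beta=\frac12$ is one instance of this result. It is a fragile one: for every $\beta>\frac12$, the optimum is at most $\frac29$.

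In Section~\ref{sec:bounds}, we turn to explicit estimates. Our main technical result is the first inequality in
\[
\tfrac12(1-\beta)^2\;\le\; g(1-\beta)\;\le\;\tfrac45(1-\beta)^2\qquad(0<\beta<1).
\]
The constant $\frac12$ cannot be increased. To our knowledge, this is the first positive guarantee of its kind for unrestricted preferences. It holds for every committee size $k$ at a cost of $4+\log_2k$ seats (Theorem~\ref{thm:finite}). The second inequality shows that the earlier bound $(1-\beta)^2$ is never tight for unrestricted preferences, not even at $\beta=\frac12$. Finally, we determine how the trade-off begins: $g(1-\beta)=\frac12-\frac{\pi^2}2\beta^2+O(\beta^3)$ (Theorem~\ref{thm:pi}). We do not obtain a closed formula for $g$, but we show how to compute it to any precision.

\section{Related Work}

The closest work is that of \citet{DBWBE}. We use their method of dividing the seats between two objectives, which \citet{LS20} had applied to \AV{} and \CC. Our impossibility proof follows their idea of placing blocks of voters next to a structure that is valuable for \Cons. Their two upper bounds correspond to two particular trees: a uniformly weighted path, and a subdivided star with heavy leaves.

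Two recent papers continue the study of interlacing in other directions. \citet{NCSL} extend \Pairs{} and \Cons{} to participatory budgeting, and ask whether two guarantees can be met in a given instance. \citet{BM} propose edge expansion as a finer objective. These papers do not address the optimal worst-case trade-off.

Cutting a tree into pieces of bounded size, or trimming it while preserving its ratio of prize to cost, is a standard tool in budgeted network design \citep{BHL,KPS,LSZ,DGKL}. Lemma~\ref{lem:bundle} and the first step in the proof of Theorem~\ref{thm:tree} are of this kind. Such arguments readily give a bound of order $\alpha^2$ for a single tree; our contribution there is the sharp constant. In the appendix, we use tree clustering in the style of \citet{Fre}, and rounding by convexity in the spirit of \citet{AS}.

\section{Model}

\subsection{Approval-Based Multiwinner Voting}

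An \emph{election} consists of a set $C$ of candidates, a set $V$ of $n$ voters with ballots $A_v\subseteq C$, and a size $k\le|C|$. A \emph{committee} is a set $W$ of at most $k$ candidates. Two voters are \emph{adjacent} if they approve a common member of $W$. Then $\Pairs(W)$ is the number of adjacent pairs, and $\Cons(W)$ is the number of pairs joined by a path of adjacent voters. Further, $\AV(W)=\sum_v|A_v\cap W|$, and $\CC(W)$ is the number of voters with $A_v\cap W\neq\emptyset$.

For a score $\Obj$, a committee satisfies $\beta$-$\Obj$ if its score is at least $\beta$ times the maximum over all committees. It satisfies $\beta$-\EJR{} if, for every $\ell\in\{1,\dots,k\}$, every group $S$ of voters with $\beta|S|\ge\ell n/k$ and $|\bigcap_{v\in S}A_v|\ge\ell$ contains a voter with $|A_v\cap W|\ge\ell$. Conditions with $\beta\le0$ are void. All these conditions survive the addition of candidates, so committees can be filled up to size $k$. From now on, $\Obj$ stands for any one of \AV, \CC, \Pairs, and \EJR.

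An election is in the \emph{voter-candidate interval} (VCI) domain if voters and candidates can be mapped to closed real intervals so that approval means intersection. Two subdomains are the \emph{voter interval} (VI) domain, where the supporters of each candidate are consecutive in some order of the voters, and the \emph{candidate interval} (CI) domain, where each ballot is consecutive in some order of the candidates. We use two known facts.

\begin{lemma}[\citealp{DBWBE}, Propositions 3.1 and 4.3, Lemma 5.4]\label{lem:known}
(a) For every election and $j\in\{0,\dots,k\}$, some set of at most $j$ candidates satisfies $(j/k)$-$\Obj$. (b) A VCI election in which no candidate's set of supporters is properly contained in that of another is a CI election.
\end{lemma}

For $\beta\in(0,1)$, we call $(\beta,c)$ \emph{attainable} for $\Obj$ on a domain if there is a sequence $\eta_k\to0$ such that every election of size $k$ in the domain has a committee satisfying $(\beta-\eta_k)$-$\Obj$ and $(c-\eta_k)$-\Cons. In particular, if $(\beta,c)$ is not attainable, then no voting rule satisfies both $\beta$-$\Obj$ and $c$-\Cons.

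\subsection{Weighted Trees}

A \emph{weighted tree} is a tree $T$ with $h\ge1$ edges and vertex weights $w\ge0$. The total weight is $1$ unless stated otherwise. The \emph{value} of a family of subtrees is the sum of their squared weights. For a set $F$ of edges, let $Q(F)$ be the value of the family of all components of $(V(T),F)$. We define
\[
g(\alpha)=\inf_{(T,w)}\ \max_{|F|\le\alpha h}Q(F),
\]
and we let $\gp(\alpha)$ be the same infimum taken over weighted paths. Both functions are nondecreasing. Long uniformly weighted paths show that $g(\alpha)\le\gp(\alpha)\le\alpha^2$. Subdividing all edges into the same number of parts, with weight zero on the new vertices, does not change the inner maximum. Also, since $u^2-u'^2\le2(u-u')u$,
\begin{equation}\label{eq:perturb}
\text{lowering the weight of every component by at most $\eta$ lowers $Q$ by at most $2\eta$.}
\end{equation}

Suppose now that $T$ is rooted. The \emph{length} of a set $Y$ of edges is $\len Y=|Y|/h$, and $w(Y)$ is the total weight of the lower endpoints of its edges. A \emph{branch} is an edge together with all edges below it. A union of branches is called \emph{closed}, and it is a \emph{bundle} if the branches have the same top vertex. The empty set counts as a bundle. If $Z$ is closed, the remaining edges and the root form a subtree $T-Z$ of weight $1-w(Z)$. Our families may contain edge-disjoint subtrees that share a vertex, but no vertex weight will be counted twice. Merging such members makes them vertex-disjoint and does not decrease the value.

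\begin{lemma}\label{lem:bundle}
Let $Y$ be a bundle and let $d\in[0,\len Y]$ be a multiple of $1/h$. Then $Y$ contains a bundle $P$ with $\len P\ge d$ that is the disjoint union of two bundles of length at most $d$ each.
\end{lemma}
\begin{proof}
Take an inclusion-minimal bundle $P\subseteq Y$ with $\len P\ge d$; we may assume $d>0$. If $P$ is a single branch, deleting its top edge leaves a bundle, so $\len P=d$ and we pair $P$ with the empty bundle. Otherwise, split its branches into two nonempty groups. Both are shorter than $d$ by minimality.
\end{proof}

\section{The Exact Trade-Off}\label{sec:exact}

We begin by turning committees into trees. Join two candidates if they share a supporter. The \emph{components} of a committee are its components in this graph. Their \Cons{} scores add up, and we discard those of score zero. Let $U$ be a component with $M+1$ supporters in total, so that $\Cons(U)=\binom{M+1}2$. Order $U$ so that each candidate except the first is joined to an earlier one, and keep one such edge per candidate. This gives a tree on $U$. Let $w(c)$ be the number of voters whose first approved member of $U$ is $c$, reduced by one for the first candidate. The total weight is $M$.

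\begin{lemma}\label{lem:convert}
If vertex-disjoint subtrees of this tree have value at least $cM^2$, then the set $U'$ of their vertices satisfies $\Cons(U')\ge c\cdot\Cons(U)$.
\end{lemma}
\begin{proof}
A connected set $K\subseteq U$ has at least $w(K)+1$ supporters. Indeed, its earliest member is either the first candidate or has a supporter who is counted for a candidate outside $K$. Let $w_1,w_2,\dots$ be the weights of the subtrees. As $y\mapsto\binom{y+1}2$ is superadditive, $\Cons(U')\ge\frac12\sum_i(w_i^2+w_i)$. Finally, $\sum_iw_i\ge\sum_iw_i^2/M\ge cM$.
\end{proof}

\subsection{General Preferences}

\begin{theorem}\label{thm:exact}
For each $\Obj\in\{\AV,\CC,\Pairs,\EJR\}$ and $\beta\in(0,1)$, the pair $(\beta,c)$ is attainable for $\Obj$ if and only if $c\le g(1-\beta)$.
\end{theorem}

We prove the two directions separately. For the positive one, we shrink the few important components of an optimal committee, and keep or drop each of the others as a whole.

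\begin{proposition}\label{prop:lower}
For every election, $\alpha\in(0,1)$, and integer $t\ge1$, some set of at most $\alpha k+t^2$ candidates has at least $g(\alpha)-2/t$ times the optimal \Cons{} score.
\end{proposition}
\begin{proof}
Call a component of an optimal committee \emph{major} if it provides more than a $1/t$-fraction of the optimum. There are fewer than $t$ major components. Keep those that consist of a single candidate. In any other major component $U$, choose at most $\alpha|U|$ edges of its tree with $Q\ge g(\alpha)M^2$, and keep the $t$ heaviest of the resulting subtrees. They contain at most $\alpha|U|+t$ candidates. Each discarded subtree weighs at most $M/t$, so we lose at most $M^2/t$ in value. By Lemma~\ref{lem:convert}, we retain a fraction $g(\alpha)-1/t$ of $\Cons(U)$.

Sort the other components by decreasing score per candidate. Take the longest initial segment that uses at most an $\alpha$-fraction of their candidates. Together with the next component, it would provide an $\alpha$-fraction of their score. That component is not major and $\alpha\ge g(\alpha)$, so the claim follows.
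\end{proof}

For the negative direction, we spread the weight of each vertex over about $\sqrt k$ candidates. This makes the tree negligible for every objective except \Cons, including \Pairs.

\begin{proposition}\label{prop:upper}
If $(\beta,c)$ is attainable for $\Obj$, then $c\le g(1-\beta)$. If it is attainable on the VI domain, then $c\le\gp(1-\beta)$.
\end{proposition}
\begin{proof}
Fix a weighted tree $T$ with $h$ edges and put $\alpha=1-\beta$. Choose $\beta'\in(0,\beta)$ with $(1-\beta')h<\lfloor\alpha h\rfloor+1$. For large $k$, let $s=\lfloor\sqrt k\rfloor$ and $L=\lfloor(k-(h+1)s)/h\rfloor$. Replace each vertex $u$ of $T$ by a path of $s$ edges. Replace each edge $uv$ by a \emph{chain} of $L$ edges from an end of the path of $u$ to an end of the path of $v$. If $T$ is a path, choose the ends so that the result is a path.

The vertices of the new tree are voters. Its at most $k$ edges are the \emph{tree candidates}, each approved by its two endpoints. Every candidate on the path of $u$ is also approved by $\lfloor w(u)k^{3/2}\rfloor$ private voters. Next, add disjoint blocks of $x=\lceil k^{11/8}\rceil$ voters, each block approving one candidate of its own. We use $\lfloor\beta'k\rfloor$ blocks if $\Obj=\EJR$, and $k$ blocks otherwise. If $T$ is a path, this is a VI election.

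For large $k$, a committee satisfying $(\beta-o(1))$-$\Obj$ contains at least $\lfloor\beta'k\rfloor$ block candidates. Indeed, all tree candidates together contribute $O(k^2)$ to \AV{} and \CC, and $O(k^{7/2})$ to \Pairs. In each case, this equals the contribution of $o(k)$ blocks, while the optimum is at least that of $k$ blocks. For \EJR, we have $n/k=(\beta'+o(1))x$, so every block must be represented.

Hence at most $(1-\beta')k+1$ tree candidates are selected. Since $L=(1+o(1))k/h$, the set $F$ of edges of $T$ whose chains are fully selected satisfies $|F|\le\alpha h$. Vertex $u$ accounts for $(w(u)+o(1))k^2$ private voters, there are $O(k)$ other voters in the tree, and the blocks provide $O(kx^2)=o(k^4)$ pairs. So the \Cons{} score is at most $(Q(F)+o(1))k^4/2$. Selecting all tree candidates yields $(1+o(1))k^4/2$. Therefore $c\le\max_{|F|\le\alpha h}Q(F)$, and we take the infimum over $T$.
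\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Apply Proposition~\ref{prop:lower} with $\alpha=1-\beta$ and $t=\lceil k^{1/3}\rceil$, and fill the remaining $\beta k-O(k^{2/3})$ seats by Lemma~\ref{lem:known}(a). Proposition~\ref{prop:upper} gives the converse.
\end{proof}

Although $g$ is an infimum over infinitely many trees, a finite calculation determines it to any precision. The proof is in Appendix~\ref{app:compute}.

\begin{proposition}\label{prop:compute}
For every integer $s\ge1$, there is a step function $g_s$ with $g\le g_s\le g+2/s$. Its breakpoints and values are the optima of finitely many explicit linear and convex programs.
\end{proposition}

\subsection{One-Dimensional Preferences}

On the VCI domain, the answer is more concrete and no error terms are needed. Consider one or more rows of weighted positions. A \emph{run} of a set $S$ of positions is a maximal subset of $S$ that is consecutive in one row. Let $\rho(S)$ be the sum of the squared weights of the runs. For a single row with weights $y_1,\dots,y_k$, define
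\[
R(k,\ell)=\min_{y\ge0,\ \sum_iy_i=1}\ \ \max_{|S|\le\ell}\ \rho(S).
\]
This is a convex program, since $\rho(S)$ is convex in $y$. The \emph{$s$-refinement} replaces every position by $s$ consecutive ones that share its weight equally. Appendix~\ref{app:round} shows that refining does not help.

\begin{lemma}\label{lem:round}
Let $\ell\ge0$ be an integer. For every set $S'$ of at most $\ell s$ positions of the $s$-refinement, there is a set $S$ of at most $\ell$ original positions with $\rho(S)\ge\rho(S')$.
\end{lemma}

\begin{theorem}\label{thm:vci}
For all integers $0\le\ell\le k$ with $k\ge1$, we have $\gp(\ell/k)=R(k,\ell)$. Every VCI election of size $k$ has a committee satisfying $(1-\ell/k)$-$\Obj$ and $R(k,\ell)$-\Cons. On each of the VI and VCI domains, $(\beta,c)$ is attainable for $\Obj$ if and only if $c\le\gp(1-\beta)$.
\end{theorem}
\begin{proof}
Given a weighted path, subdivide it and cut it into $k$ segments with equally many edges. Assign the weight of each vertex to one segment that contains it. Some $\ell$ segments then give $Q\ge R(k,\ell)$, so $\gp(\ell/k)\ge R(k,\ell)$. Conversely, place the $s$-refinement of an optimal $y$ on the right endpoints of the edges of a path with $ks$ edges. By \eqref{eq:perturb} and Lemma~\ref{lem:round}, every set of at most $\ell s$ edges has $Q\le R(k,\ell)+2/s$. Letting $s\to\infty$ proves the first claim.

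Now take a VCI election. Deleting a candidate whose supporters form a proper subset of those of another does not change the optimal \Cons{} score. By Lemma~\ref{lem:known}(b), we may thus take an optimal committee from a CI election. In the candidate order, consecutive members of a component share a supporter. So the tree of each component $U_i$ can be chosen to be a path. View it as a row, and scale its weights to sum to $\Cons(U_i)^{1/2}$.

Pass to the $k$-refinement and cut row $i$ into $k$ segments of $|U_i|$ positions. Some $\ell$ of these segments have $\rho\ge R(k,\ell)\Cons(U_i)$. Over all rows, we have chosen at most $\ell k$ refined positions. Lemmas~\ref{lem:round} and~\ref{lem:convert} turn them into at most $\ell$ candidates that satisfy $R(k,\ell)$-\Cons. Lemma~\ref{lem:known}(a) fills the other seats. The last claim follows by taking $\ell=\lceil(1-\beta)k\rceil$ and using Proposition~\ref{prop:upper}.
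\end{proof}

For instance, $\gp(1/r)=R(r,1)=1/r^2$. Thus $(1-\beta)^2$ is optimal on the VCI domain whenever $\beta=1-1/r$. Proposition~5.10 of \citet{DBWBE} is the case $r=2$ on the VI domain. Immediately beyond each of these points, the guarantee drops.

\begin{proposition}\label{prop:jump}
For every integer $r\ge2$ and every $\alpha<1/r$, we have $\gp(\alpha)\le r/(r^3+1)<\gp(1/r)$.
\end{proposition}
\begin{proof}
Take a path with vertices $0,\dots,rs$. Put weight $a=1/(r^3+1)$ on each of the vertices $0,s,\dots,rs$, and spread the remaining weight $rb=1-(r+1)a$ uniformly over the path. With fewer than $s$ edges, no component contains two of the special vertices. Ignoring one uniform share per component, the uniform weight collected is at most $b$ in total. By \eqref{eq:perturb},
\[
Q\le(a+b)^2+ra^2+O(1/s)=\frac{(1-a)^2}{r^2}+ra^2+O(1/s)=\frac r{r^3+1}+O(1/s).\qedhere
\]
\end{proof}

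\section{Explicit Bounds}\label{sec:bounds}

\subsection{A Quadratic Guarantee with the Best Constant}

We first state the guarantee for trees. The bound on the number of subtrees matters for elections, where every subtree takes one more seat than it has edges.

\begin{theorem}\label{thm:tree}
Let $T$ be a tree with $h$ edges and nonnegative vertex weights of total $M$, and let $\ell\in\{1,\dots,h\}$. Then $T$ contains at most $3+\log_2\ell$ vertex-disjoint subtrees that have at most $\ell$ edges in total and value at least $\frac12(\ell M/h)^2$.
\end{theorem}

The idea is to make all deletions inside one branch whose weight is at most $\frac12$ and at most its length. In a counterexample, every way of pruning the tree must be expensive, so much of the weight lies near the leaves. These heavy ends can then be kept as separate subtrees.

\begin{proof}
Take a counterexample with $h$ minimum and scale it so that $M=1$. Put
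\[
\alpha=\ell/h,\qquad\eps=1-\alpha>0,\qquad\nu=\alpha/\sqrt2,\qquad\theta=1-\nu.
\]
Every family of at most $3+\log_2\ell$ subtrees with total length at most $\alpha$ has value less than $\nu^2$. Root $T$ at a centroid, so that every branch weighs at most $\frac12$. Considering the single subtree $T-Z$, we see that
\begin{equation}\label{eq:closed}
w(Z)>\theta\quad\text{for every closed set $Z$ with }\len Z\ge\eps.
\end{equation}

\paragraph{Choosing a branch.}
The branches at the root have total length $1$ and total weight at most $1$. Hence one of them, $X$, has weight $a\le\frac12$ and length $x\ge a$. If $x\le\eps$, then $T-X$ has at least $\ell$ edges, and its weight is at least its length. By minimality of $h$, it contains the required family. So $x>\eps$, and \eqref{eq:closed} gives $\theta<a\le\frac12$. In particular, $\eps<\frac13$. Note also that $\theta>\max\{\eps,\frac14\}$.

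By Lemma~\ref{lem:bundle}, $X$ contains a bundle $P=P_1\cup P_2$ with $\len P\ge\eps$ and $\len{P_1},\len{P_2}\le\eps$. We have $w(P)>\theta$.

\paragraph{The case $\eps\le\frac18$.}
Call the path from the root to the top vertex of $P$ the \emph{spine}. Let $S$ consist of the edges of $X$ that lie neither in $P$ nor on the spine. The set $S$ is closed and $w(S)<\frac12-\theta<\theta$. Hence $\len S<\eps$ by \eqref{eq:closed}, and $\len{S\cup P}<3\eps$.

If $\theta\ge\frac13$, then even $\len{S\cup P}<2\eps$. Otherwise, each of the closed sets $S\cup P_1$, $S\cup P_2$, and $P$ would have length at least $\eps$, and \eqref{eq:closed} would give $3\theta<2w(S\cup P)\le1$.

Cut the spine into $r\ge0$ subpaths of length $\eps$ and a remainder shorter than $\eps$. For one such subpath, let $B$ be the branch that starts with its top edge, and let $B'$ be the bundle of all edges below its bottom vertex. The subtrees $T-B$ and $B'$ have total length at most $\alpha$ and value at least $\frac12(1-w(B\setminus B'))^2$. Therefore $w(B\setminus B')>\eps$. These $r$ sets $B\setminus B'$ are disjoint from each other and from $P$. Consequently,
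\[
\theta+r\eps<a\le x<(r+1)\eps+\len{S\cup P},\qquad\text{so}\qquad\theta<\eps+\len{S\cup P}.
\]
However, $\theta=1-(1-\eps)/\sqrt2$. If $\eps\le\frac1{12}$, then $\theta\ge4\eps$. If $\frac1{12}\le\eps\le\frac18$, then $\theta\ge\max\{\frac13,3\eps\}$. Both cases are contradictory.

\paragraph{The case $\eps>\frac18$.}
Now $\nu<\frac58$ and $\theta>\frac38$. Put $b=1-a\ge\frac12$ and $z=x-\eps$. Call a family of subtrees of $X$ \emph{affordable} if it has total length at most $z$ and at most $2+\log_2\ell$ members. We may add $T-X$ to such a family, so
\begin{equation}\label{eq:afford}
\text{every affordable family has value less than }\nu^2-b^2.
\end{equation}
If $x\ge3\eps$, then $P$ is affordable. This contradicts \eqref{eq:afford}, since $\frac14+(1-\nu)^2\ge\nu^2$ for $\nu\le\frac58$.

Suppose that $x\le2\eps$. Then $X\ne T$ and $z\le\eps\le\alpha/2$. Apply the theorem to $X$, with weight zero on the root and a budget of $zh\le\ell/2$ edges. We obtain an affordable family of value at least $\frac12(az/x)^2\ge\frac12y^2$, where $y=a-\eps>0$. From $a\le2\eps$ we get $2y\le a\le b$. Thus $b^2+\frac12y^2\ge\frac12(b+y)^2=\nu^2$, contradicting \eqref{eq:afford}.

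It remains to treat $2\eps<x<3\eps$. For $t\in[2,3]$, let
\[
c(t)=\frac{2t^2-4t+1}{(1+\kappa t)^2}\in(0,1),\qquad\text{where }\kappa=2\sqrt2-2.
\]
For fixed $t$, consider $D_t(\eps)=\max\{\frac12,1-t\eps\}^2+c(t)\theta^2-\nu^2$, with $\theta$ and $\nu$ regarded as functions of $\eps$. Substitution gives $D_t(\frac1{2t})=0$. To the right of this point, $D_t$ is increasing. To the left, its derivative is $-2t(1-t\eps)+\sqrt2(c(t)\theta+\nu)\le-t+\sqrt2<0$. Hence $D_t\ge0$. If $x\le t\eps$, then $b\ge\max\{\frac12,1-t\eps\}$. By \eqref{eq:afford}, it therefore suffices to find an affordable family of value at least $c(t)\theta^2$ for some $t\in[x/\eps,3]$. If $\len P\le z$, then $P$ will do, so assume $\len P>z$.

Let $d_i=\eps-\len{P_i}$, and note that $d_i\le\len{P_{3-i}}$. By Lemma~\ref{lem:bundle}, $P_{3-i}$ contains a bundle $Y_i$ of length at least $d_i$ that splits into two bundles of length at most $d_i$. By \eqref{eq:closed},
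\begin{equation}\label{eq:tips}
w(P_i)+w(Y_i)>\theta\qquad(i=1,2).
\end{equation}

\emph{(i) $2\eps<x\le\frac73\eps$.} Let $P_1$ be the heavier part of $P$, so that $u=w(P_1)>\theta/2$. Keep $P_1$ and the heavier of the two parts of $Y_1$. Their total length is at most $\eps<z$. By \eqref{eq:tips}, their value is at least $u^2+\frac14\max\{\theta-u,0\}^2\ge\frac5{16}\theta^2$. This suffices, as $c(\frac73)<0.298$.

\emph{(ii) $\frac73\eps<x\le\frac{11}4\eps$.} Let $P_1$ be the longer part of $P$. Since $\len P>z>\frac43\eps$, we have $d_1<\eps/3$. Keep $P_1$ and $Y_1$, which have total length at most $\eps+d_1<z$. By \eqref{eq:tips}, their value is at least $\frac12\theta^2$. This suffices, as $c(\frac{11}4)<0.477$.

\emph{(iii) $\frac{11}4\eps<x<3\eps$.} The family from (ii) is still affordable. If $\eps\ge\frac2{11}$, it contradicts \eqref{eq:afford}, because then $\frac14+\frac12\theta^2-\nu^2\ge D_{11/4}(\eps)\ge0$. So $\eps<\frac2{11}$, and $z<2\eps<\alpha/2$.

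We first show that $\mu=w(P)$ exceeds $1.12\,\theta$. Put $d=d_1+d_2=2\eps-\len P<\eps/4$. The subtrees $T-P$, $Y_1$, and $Y_2$ have total length at most $1-2\eps+3d\le\alpha$. By \eqref{eq:tips}, $w(Y_1)+w(Y_2)>2\theta-\mu>0$. Hence
\[
(1-\mu)^2+\tfrac12(2\theta-\mu)^2<\nu^2=(1-\theta)^2.
\]
If $\mu\le1.12\,\theta$, the left side minus the right side is at least $\theta(0.6416\,\theta-0.24)$, which is positive for $\theta>\frac38$. So $\mu>1.12\,\theta$.

Now apply the theorem to $P$, with weight zero on its top vertex and a budget of $zh\le\ell/2$ edges. Writing $t=x/\eps$, we obtain an affordable family of value at least
\[
\tfrac12\bigl(\mu z/\len P\bigr)^2\ge\tfrac18(1.12)^2(t-1)^2\theta^2=0.1568\,(t-1)^2\theta^2.
\]
The function $c(t)/(t-1)^2$ is less than $0.156$ at $t=\frac{11}4$. It decreases on $[\frac{11}4,3]$, since its logarithmic derivative there is
\[
\frac2{(t-1)(2(t-1)^2-1)}-\frac{2\kappa}{1+\kappa t}<0.23-0.47<0.
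\]
Thus the value is at least $c(t)\theta^2$, which is the final contradiction.
\end{proof}

For elections, we obtain a guarantee that holds for every committee size.

\begin{theorem}\label{thm:finite}
For every election, every $\beta\in(0,1)$, and each $\Obj\in\{\AV,\CC,\Pairs,\EJR\}$, some committee satisfies both $\beta$-$\Obj$ and
\[
\frac12\max\Bigl\{0,\ 1-\beta-\frac{4+\log_2k}k\Bigr\}^2\text{-}\Cons.
\]
\end{theorem}
\begin{proof}
Reserve $\lceil\beta k\rceil$ seats for $\Obj$ by Lemma~\ref{lem:known}(a). Let $\ell=\lfloor(1-\beta)k\rfloor-\lfloor3+\log_2k\rfloor$; we may assume $\ell>0$. Sort the components of a \Cons-optimal committee by decreasing score per candidate, and take them in this order while they fit into $\ell$ seats. If all fit, we are done. Otherwise, let $U$ be the first that does not fit, and let $r<|U|$ be the number of seats left.

Let $a$ and $b$ be the fractions of the optimum provided by the chosen components and by $U$, and put $t=r/|U|$. The sorting ensures that $a+tb\ge\ell/k$. By Theorem~\ref{thm:tree} and Lemma~\ref{lem:convert}, at most $r+\lfloor3+\log_2k\rfloor$ members of $U$ retain a fraction $t^2/2$ of its score. Since $a+b\le1$, the Cauchy--Schwarz inequality gives $a+\frac12t^2b\ge\frac12(a+tb)^2\ge\frac12(\ell/k)^2$.
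\end{proof}

We complement this with an upper bound. It uses subdivided stars whose weight is concentrated towards the leaves, but not so strongly that the ends of the legs are worth keeping separately.

\begin{theorem}\label{thm:quadratic}
For all $\alpha\in(0,1)$, we have $\frac12\alpha^2\le g(\alpha)\le\frac45\alpha^2$, and the constant $\frac12$ is best possible. Moreover, $g(\frac12)<0.18$ and $\limsup_{\alpha\to0}g(\alpha)/\alpha^2\le12-8\sqrt2<0.69$.
\end{theorem}
\begin{proof}
For the lower bound, apply Theorem~\ref{thm:tree} to finer and finer subdivisions of a given tree. A single edge with weights $\frac12,\frac12$ shows that $g(\alpha)\le\frac12$ for all $\alpha<1$, so the constant is optimal.

Let $d\ge2$ be an integer with $B=\alpha d\in[1,2)$. Put $\delta=\frac12\bigl(1+\sqrt{B(2-B)}\bigr)\le1$ and $G(y)=\min\{1,\sqrt{y/\delta}\}$. Take $d$ paths of $s$ edges, called legs, that start at a common root. In this proof we measure length in legs, so the budget is $B$. Weight the lower endpoints so that the outermost part of length $y$ of each leg has weight $G(y)$. The total weight is $d$.

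We claim that a connected edge set of length $y\le B$ has weight at most $\sqrt{y/\delta}$. Within one leg, this follows from the concavity of $G$. A set that contains the root and extends to depths $y_i$ has weight $\sum_i(1-G(1-y_i))$. By convexity, this is largest when the legs are filled one after another. It is thus at most $G(y)$ if $y\le1$, and at most $2-G(2-y)$ if $1\le y\le B$. The latter is at most $\sqrt{y/\delta}$, because $y\ge\delta$ and $\sqrt y+\sqrt{2-y}\ge\sqrt B+\sqrt{2-B}=2\sqrt\delta$. This proves the claim.

The top vertices of the components are negligible as $s\to\infty$, by \eqref{eq:perturb}. Summing over components and normalizing gives
\[
g(\alpha)\le\frac B{\delta d^2}=\frac{2\alpha^2}{B\bigl(1+\sqrt{B(2-B)}\bigr)}.
\]
The last denominator is log-concave in $B$ and equals $2.5088$ at both $B=1.28$ and $B=1.96$. Every $\alpha\le0.98$ has a $d\ge2$ with $\alpha d\in[1.28,1.96]$, so $g(\alpha)\le\frac45\alpha^2$. For larger $\alpha$, use $g(\alpha)\le\frac12$. The last two claims follow by taking $d=3$, and by letting $B\to1+1/\sqrt2$.
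\end{proof}

\subsection{Small Guarantees for the Other Objective}

Any positive $\beta$ can cost half of the connected pairs. We now determine the next term. By Theorem~\ref{thm:vci}, $\gp(1-1/r)=R(r,r-1)$ equals
\[
v_r=\min_{0=t_0\le t_1\le\dots\le t_r=1}\ \ \max_{1\le j\le r}\ \bigl(t_{j-1}^2+(1-t_j)^2\bigr).
\]
For example, $v_2=\frac14$, $v_3=6-4\sqrt2$, and $v_4=\frac{25}{64}$. The following estimate is proved in Appendix~\ref{app:v}.

\begin{lemma}\label{lem:v}
For $r\ge4$, we have $\frac12-\frac{\pi^2}{2r^2}\le v_r\le\frac12-\frac{\pi^2}{2(r+6)^2}$.
\end{lemma}

To extend this to general preferences, we show that a tree with a small optimum is almost a path.

\begin{theorem}\label{thm:pi}
As $\beta\to0$, both $g(1-\beta)$ and $\gp(1-\beta)$ equal $\frac12-\frac{\pi^2}2\beta^2+O(\beta^3)$.
\end{theorem}
\begin{proof}
We have $g(1-1/r)\le\gp(1-1/r)=v_r$. By monotonicity and Lemma~\ref{lem:v}, it suffices to show that $g(1-1/r)\ge v_{r-13}$ for $r\ge17$. Put $\eps=1/r$. Take a weighted tree, subdivided so that $r$ divides $h$, and root it at a centroid. We may assume that $Q(F)<\frac12$ whenever $\len F\le1-\eps$. Then every closed set of length at least $\eps$ weighs more than $\theta=1-1/\sqrt2$.

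Call a branch \emph{heavy} if it weighs more than $\frac13$. There are no three disjoint heavy branches, and no two within one branch at the root. So the top edges of the heavy branches form a path $H$. The other edges split into branches of weight at most $\frac13$. Each such branch $B$ is shorter than $3\eps$. Otherwise, Lemma~\ref{lem:bundle} gives a bundle $P\subseteq B$ with $\eps\le\len P\le2\eps$, and keeping $T-B$ and $P$ yields value at least $\frac49+\theta^2>\frac12$.

Group these branches greedily into closed sets with lengths in $[\eps,4\eps)$ and a remainder shorter than $\eps$. Since $4\theta>1$, there are at most three groups. Thus $\len H>1-13\eps$, and $H$ contains $r'=r-13$ consecutive subpaths of length $\eps$. Orient $H$ from left to right. For $0<j<r'$, let $t_j$ be the weight to the left of the first edge of subpath $j+1$, and put $t_0=0$ and $t_{r'}=1$. Deleting the edges of subpath $j$ leaves two components of weights at least $t_{j-1}$ and $1-t_j$. The best choice of $j$ gives $Q\ge v_{r'}$.
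\end{proof}

\section{Conclusion}

The trade-off between \Cons{} and each of \AV, \CC, \Pairs, and \EJR{} is governed by one extremal problem on trees, which becomes a problem on paths for one-dimensional preferences. In the worst case, dividing the seats between the two objectives is asymptotically optimal. An $\alpha$-fraction of a large committee secures a fraction $\alpha^2/2$ of the optimal \Cons{} score, and no larger constant works for all $\alpha$.

We have not found a closed formula for $g$. The jumps of $\gp$ suggest that a simple one may not exist. It would be interesting to determine the behavior of $g(\alpha)/\alpha^2$ as $\alpha\to0$, which our results confine between $\frac12$ and $12-8\sqrt2$. We also do not know whether the rounding term in Theorem~\ref{thm:finite} can be removed. Finally, our general guarantees start from a \Cons-optimal committee, which is NP-hard to find \citep{DBWBE}. The best trade-off that can be achieved in polynomial time remains open.

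\appendix

\section{Approximating the Trade-Off Function}\label{app:compute}

\begin{proof}[Proof of Proposition~\ref{prop:compute}]
Define $g_s$ like $g$, but over trees with at most $5s$ edges of arbitrary positive rational lengths, where $F$ may use an $\alpha$-fraction of the total length. Subdivision shows that $g\le g_s$.

For the other inequality, root a weighted tree $T$. Repeatedly mark a lowest vertex whose remaining subtree weighs more than $1/s$, and set that subtree aside. This marks at most $s-1$ vertices. Also mark the root, and then all lowest common ancestors of marked vertices. At most $2s-1$ vertices are now marked. Each component of unmarked vertices weighs at most $1/s$. It has one marked neighbor above it and at most one below it.

Replace each component with two marked neighbors by an edge between them, and move its weight to the lower one. At each marked vertex, group the remaining components hanging from it so that every group weighs at most $2/s$ and all but at most one weigh more than $1/s$. Replace each group by a pendant edge whose leaf carries the weight of the group. The length of each new edge is the number of edges it replaces. The resulting tree $T'$ has at most $(2s-2)+(2s-1)+(s-1)<5s$ edges.

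An edge set $F'$ of $T'$ corresponds to an edge set $F$ of $T$ of the same length. A component of $F'$ with a marked vertex corresponds to a component of $F$ that lacks at most the weight moved onto its top vertex, which is at most $1/s$. Any other component is a leaf of weight $u\le2/s$, and then $u^2\le2u/s$. As in \eqref{eq:perturb}, we obtain $Q(F)\ge Q(F')-2/s$. Hence $g_s\le g+2/s$.

Finally, consider a tree with at most $5s$ edges and a family $\mathcal F$ of edge sets that contains $\emptyset$. Let $v(\mathcal F)=\min_w\max_{F\in\mathcal F}Q(F)$, which is a convex program. Let $a(\mathcal F)$ be the maximum, over nonnegative edge lengths summing to $1$, of the minimum length of a set outside $\mathcal F$. This is a linear program, with value $\infty$ if there is no such set. Positive rational lengths under which all sets outside $\mathcal F$ are longer than $\alpha$ exist if and only if $a(\mathcal F)>\alpha$. Thus $g_s(\alpha)=\min\{v(\mathcal F):a(\mathcal F)>\alpha\}$, where the minimum ranges over finitely many trees and families.
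\end{proof}

\section{Rounding on Rows}\label{app:round}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Let $S_0$ be the set of original positions that lie entirely in $S'$. For any other position $i$, let $a_i$ and $b_i$ be the fractions of it occupied by the longest initial and final segments contained in $S'$. Let $c_i$ be the fraction occupied by its other members of $S'$. The positions outside $S_0$ divide the rows into possibly empty intervals $I\subseteq S_0$. Let $i(I)$ and $j(I)$ be the positions just before and after $I$. Then
\[
\rho(S')\le\sum_I\Bigl(\sum_{i\in I}y_i+b_{i(I)}y_{i(I)}+a_{j(I)}y_{j(I)}\Bigr)^2+\sum_{i\notin S_0}(c_iy_i)^2,
\]
where terms beyond the end of a row are omitted. The right side is a convex function on the polytope
\[
a,b,c\ge0,\qquad a_i+b_i+c_i\le1,\qquad\sum_{i\notin S_0}(a_i+b_i+c_i)\le\ell-|S_0|.
\]
It is therefore maximized at a vertex. The constraints form a laminar system with integral bounds, so this vertex is integral. Add to $S_0$ the positions with $a_i+b_i+c_i=1$ at this vertex, and call the result $S$. Then $|S|\le\ell$. The right side is now a sum of squared weights of disjoint intervals contained in $S$, so it is at most $\rho(S)$.
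\end{proof}

\section{Deleting One Segment of a Path}\label{app:v}

\begin{proof}[Proof of Lemma~\ref{lem:v}]
Write $v=\frac12-\gamma$ with $\gamma>0$. For one step of a sequence, put $u=t_{j-1}-\frac12$, $u'=t_j-\frac12$, and $\Delta=u'-u$. The inequality $t_{j-1}^2+(1-t_j)^2\le v$ is equivalent to
\begin{equation}\label{eq:step}
\Delta\ge\gamma+u^2+u'^2.
\end{equation}
Let $f(x)=1/(\gamma+2x^2)$, so that $\int_{\mathbb R}f=\pi/\sqrt{2\gamma}$.

The average of $2x^2$ over $[u,u']$ is at most $u^2+u'^2$. By Jensen's inequality, \eqref{eq:step} thus implies $\int_u^{u'}f\ge1$. If $r$ steps satisfy \eqref{eq:step}, then $r\le\pi/\sqrt{2\gamma}$. This proves the lower bound.

For the upper bound, let $\gamma=\pi^2/(2(r+6)^2)$, so that $v>\frac49$. Set $t_0=0$ and $t_j=1-\sqrt{v-t_{j-1}^2}$ as long as $t_{j-1}\le\sqrt v$. Each step satisfies \eqref{eq:step} with equality, and $\gamma\le\Delta\le1-\sqrt v<\frac12$. So the sequence stops at some $t_J\in(\sqrt v,1]$. Equality in \eqref{eq:step} gives $\gamma+2uu'=\Delta(1-\Delta)>0$. By the subtraction formula for the arctangent,
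\[
\int_u^{u'}f=\frac1{\sqrt{2\gamma}}\arctan\frac{\sqrt{2\gamma}\,\Delta}{\gamma+2uu'}\le\frac1{1-\Delta}\le1+2\Delta.
\]
We sum over all steps and use $t_J-\frac12>\frac16$. Bounding $f$ by $1/(2x^2)$ on the two tails, we get
\[
J+2\ge\int_{-1/2}^{1/6}f\ge\frac\pi{\sqrt{2\gamma}}-1-3=r+2.
\]
Hence $t_{r-1}\le\sqrt v$, and the sequence $t_0,\dots,t_{r-1},1$ shows that $v_r\le v$.
\end{proof}

\end{document}
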